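\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nonlocal gradients with a general interaction neighborhood]{Nonlocal gradient operators with a general interaction neighborhood: sharp conditions for coercivity and their applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Du showed that restricting a radial kernel to a half ball makes the Dirichlet energy of a nonlocal gradient coercive, uniformly in the horizon. We determine, in every dimension and for every $1\le p\le\infty$, all measurable interaction neighborhoods $N$ that give $L^p$ coercivity for every positive even weight with finite first moment. For $p=2$ the condition is that $N\setminus(-N)$ has positive measure and lies in a half space. For $p\ne2$ the set $N$ must also avoid a ball that touches this half space from outside at the origin. For kernels with a prescribed angular factor we find the exact range of $p$. For radial weights on cones we give necessary and sufficient conditions and the optimal growth of the Fourier symbol. In particular every proper sector is then coercive in every $L^p$, with a constant independent of the normalized weight. Applications include Poincar\'e inequalities on bounded domains and the nonlocal Stokes equation.
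\end{abstract}

\maketitle

\section*{Introduction}

Nonlocal gradients replace derivatives by weighted averages of differences over a neighborhood of size $\delta$, the horizon. They are the basic ingredient of the correspondence models of peridynamics. With a spherical neighborhood these models can have oscillatory deformations of vanishing energy \cite{s17}, and the coercivity theory for radial kernels relies on a singularity at the origin \cite{dt18,bms}.

Lee and Du \cite{ld} found a geometric remedy. Their main theorem, stated for periodic functions in the plane, concerns a nonnegative radial kernel with finite first moment restricted to a half ball. It gives the bounds $C\le|\lambda_\delta(\xi)|\le C'|\xi|$ for the Fourier symbol at nonzero integer frequencies, uniformly in the horizon and the orientation. Han and Tian \cite{ht} proved an $L^2$ Poincar\'e inequality for these operators on bounded domains in any dimension. Han, Mengesha and Tian \cite{hmt} bounded the symbol from below by the tail of the kernel, and deduced compactness and uniform Poincar\'e inequalities. All three works treat radial kernels on a half space. For integrable kernels without symmetry, Foss \cite{f} gives sufficient conditions for Poincar\'e inequalities, and Foss and Pieper \cite{fp} show that integrable antisymmetric kernels admit none. Lee and Du suggest studying sectors, and they ask whether a preferred orientation is necessary.

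In this work we determine which neighborhoods have the stabilizing effect. Theorem \ref{t:N} states that a measurable set $N$ gives $L^2$ coercivity for all positive even weights if and only if $N\setminus(-N)$ has positive measure and lies in a half space. For each $p\neq2$ one further condition is necessary and sufficient, namely an exterior ball condition at the origin. Thus every proper sector works in $L^2$, while the half ball is the largest sector that works in any other $L^p$. Theorem \ref{t:ang} replaces the cut-off by an angular factor and gives the exact set of admissible exponents. The positive statements come from Theorem \ref{t:suff}, which needs no symmetry, monotonicity or smoothness of the kernel. For the radial weights of \cite{ld}, Theorem \ref{t:rad} gives exact criteria on cones, matching bounds for the symbol, and $L^p$ estimates that are uniform in the weight. Proposition \ref{p:convex} settles convex neighborhoods with radial weights for $p\ne2$.

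Several ideas are borrowed. The $L^2$ lower bound follows the argument of \cite{ld}, which takes the real part of the symbol in a distinguished direction and applies the Riemann--Lebesgue lemma. Our $L^p$ condition is a nonlocal analogue of the $L^p$ dissipativity of Cialdea and Maz'ya \cite{cm}. The Bregman identity behind it is familiar from Hardy--Stein formulas for jump processes, see \cite{bk}. The critical constant is the symmetry coefficient of $|s|^p$, known in convex optimization \cite{bbt,k,ng}. The necessity proofs combine two classical devices, tensor powers and the gliding hump. The treatment of rough radial weights through the smoothing effect of spherical measures is in the spirit of \cite{dr}.

The paper is arranged in three sections. Section 1 introduces the operators and proves the coercivity criteria. Section 2 applies them to specific neighborhoods, to bounded domains and to the Stokes equation. Section 3 records what remains open.

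\section{Nonlocal gradient operators with a general neighborhood}

Let $d\ge1$. We write $B_r$ for the ball of radius $r$ about the origin, $\theta=z/|z|$, and $\check f(z)=f(-z)$. Relations between sets or functions hold up to null sets. Tori carry normalized measure, and $\T=\R/2\pi\mathbb Z$.

A \emph{kernel} is a measurable $K:\R^d\to\R^d$ that vanishes outside $B_1$ and for which
\[
m=\int|z||K(z)|\,dz<\infty\qquad\text{and}\qquad M=\int K(z)z^T\,dz\ \text{ is invertible}.
\]
Its nonlocal gradient is
\[
\G_\delta u(x)=\frac1\delta\int K(z)\big(u(x+\delta z)-u(x)\big)\,dz .
\]

\subsection{Shapes, weights and consistency}

For affine $u$ we have $\G_\delta u=M\nabla u$, so $M^{-1}\G_\delta$ is consistent with the local gradient. To separate the geometry of the interaction from its strength we consider kernels $K=aw$, with factors of the following kind.

A \emph{weight} is a measurable even function $w>0$ on $B_1$ with $\int|z|w<\infty$. A \emph{shape} is a bounded measurable $a:B_1\to\R^d$ such that $a-\check a=\beta\theta$ for a scalar function $\beta\ge0$, $\beta\not\equiv0$. Then $M=\frac12\int\beta w\,\theta z^T$ is positive definite, so $aw$ is a kernel. An interaction neighborhood $N\subset B_1$ of positive measure has the shape $a=\chi_N\theta$. Up to normalization, the two operators of \cite{ld} have radial weights and the shapes $\chi_{\{n\cdot z\ge0\}}\theta$ and $\theta+k$, with constant vectors $n$ and $k$.

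Let $1\le p\le\infty$. We call $K$ \emph{$p$-coercive} if there is $C$ such that
\begin{equation}\label{coer}
\|u\|_{L^p(\T^d)}\le C\|\G_\delta u\|_{L^p(\T^d)}
\end{equation}
for all $0<\delta\le1$ and all smooth real $u$ of zero mean. For $p=2$, Parseval's identity shows that this is the lower bound of Lee and Du.

We call $K$ \emph{$p$-degenerate} if for every $\eps>0$ there is a real $u\in C_c^\infty(B_\eps)$ with $\|\G_1u\|_{L^p(\R^d)}<\eps\|u\|_{L^p(\R^d)}$. By scaling, the Poincar\'e inequality for compactly supported functions then fails on every nonempty open set and for every fixed $\delta$. So does \eqref{coer}, because a function $u$ with mean $\bar u$ that vanishes on half of the torus satisfies $\|u\|_p\le3\|u-\bar u\|_p$.

\subsection{Representation in Fourier space}

The symbol of $\G_\delta$ is $\lambda_\delta(\xi)=\lambda(\delta\xi)/\delta$, where
\[
\lambda(\xi)=\int K(z)(e^{i\xi\cdot z}-1)\,dz=iQ(\xi)\xi,\qquad Q(\xi)=\int\!\!\int_0^1K(z)z^Te^{is\xi\cdot z}\,ds\,dz .
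\]
The function $\lambda_\delta$ is smooth and $m$-Lipschitz. The matrix $Q$ and all its partial derivatives are bounded by $m$, and $|Q(\xi)-M|\le m|\xi|/2$. With $t_0=(4m|M^{-1}|)^{-1}\le1/4$ we therefore have
\begin{equation}\label{low}
|Q(\xi)^{-1}|\le2|M^{-1}|\qquad\text{for }|\xi|\le4t_0 .
\end{equation}

\begin{lmm}\label{l:symbol}
If $K$ is $p$-coercive for some $p$, then
\begin{equation}\label{spec}
c\min\{|\xi|,\delta^{-1}\}\le|\lambda_\delta(\xi)|\le m|\xi|\qquad\text{for all }\xi\in\R^d,\ \delta>0,
\end{equation}
where $c>0$ depends only on $d,m,M$ and the constant in \eqref{coer}. Conversely, \eqref{spec} implies that $K$ is $2$-coercive.
\end{lmm}

\begin{proof}
The converse follows from Parseval's identity. For the direct statement, \eqref{low} and scaling reduce us to bounding $|\lambda(\xi)|$ from below for $|\xi|\ge t_0$. Testing \eqref{coer} with $\cos(l\cdot x)$ gives $|\lambda_\delta(l)|\ge c_0:=2/(\pi C)$ for $l\in\mathbb Z^d\setminus\{0\}$ and $\delta\le1$. Fix an integer $L$ with $\sqrt d/L<\min\{t_0,c_0/(2m)\}$. By Dirichlet's approximation theorem there are an integer $1\le q\le L^d$ and $l\in\mathbb Z^d$ with $|q\xi-l|\le\sqrt d/L$. Then $l\ne0$, and $q|\lambda(\xi)|=|\lambda_{1/q}(q\xi)|\ge c_0/2$.
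\end{proof}

Let $\cB$ be the Banach algebra of transforms $\widehat\mu(\xi)=\int e^{i\xi\cdot z}d\mu(z)$ of finite complex measures, normed by the total variation of $\mu$. This norm is invariant under dilations. It bounds the norm of $\widehat\mu(D)u=\int u(\cdot+z)\,d\mu(z)$ on every $L^p$, and $C_c^\infty\subset\cB$. Fix a real radial $\eta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and put $\eta_t=\eta(\cdot/t)$. A \emph{test function} is a real Schwartz function, or a real smooth function on a cubic torus of any size.

\begin{lmm}\label{l:reduce}
Suppose that $\|(1-\eta_{t_0})(D)u\|_p\le C_0\|\G_1u\|_p$ for all test functions. Put $S_\delta=\eta_{t_0/\delta}(D)$. Then
\begin{equation}\label{strong}
\|\nabla S_\delta u\|_p+\delta^{-1}\|u-S_\delta u\|_p\le C\|\G_\delta u\|_p
\end{equation}
for all test functions and all $\delta>0$, with $C$ depending only on $d,m,M,C_0$. Moreover \eqref{strong} implies \eqref{coer}, with the constant multiplied by a factor depending only on $d$.
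\end{lmm}

\begin{proof}
By scaling we may take $\delta=1$ in \eqref{strong}. We have $i\xi\eta_{t_0}=\eta_{t_0}Q^{-1}\lambda$, and \eqref{low} controls all derivatives of $\eta_{t_0}Q^{-1}$, hence its norm in $\cB$. This proves \eqref{strong}. To obtain \eqref{coer}, apply the classical Poincar\'e inequality to $S_\delta u$.
\end{proof}

\subsection{Spectral and $L^p$ estimates}

For $1\le p<\infty$ let $J_p(s)=|s|^{p-1}\operatorname{sgn}s$ and
\[
F_p(s,t)=|t|^p-|s|^p-pJ_p(s)(t-s)\ge0 .
\]
Translation invariance of the integral gives the identity
\begin{equation}\label{breg}
p\int J_p(u(x))\big(u(x)-u(x+z)\big)\,dx=\int F_p\big(u(x),u(x+z)\big)\,dx .
\end{equation}
Define
\[
\alpha_p=\inf_{s\ne t}\frac{F_p(s,t)}{F_p(t,s)}\quad(1<p<\infty),\qquad\alpha_1=\alpha_\infty=0 .
\]
Clearly $\alpha_2=1$. For $p\ne2$ we have $\alpha_p<1$, since $F_p(0,1)=1$ and $F_p(1,0)=p-1$. From $F_4(s,t)=(t-s)^2(3s^2+2st+t^2)$ one finds $\alpha_4=2-\sqrt3$.

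\begin{thrm}\label{t:suff}
Let $K$ be a kernel and $n$ a unit vector such that
\begin{equation}\label{onesided}
n\cdot(K+\check K)\ge0,\qquad n\cdot(K+\check K)\not\equiv0 .
\end{equation}
Then \eqref{spec} holds. If $1\le p\le\infty$ and the negative part of $n\cdot(K+\alpha_p\check K)$ is integrable, then \eqref{strong} holds and $K$ is $p$-coercive.
\end{thrm}

\begin{proof}
With $g=\frac12\min\{1,n\cdot(K+\check K)\}$ we have
\[
-n\cdot\Re\lambda(\xi)\ge\int g(z)\big(1-\cos(\xi\cdot z)\big)\,dz .
\]
The right side is continuous, is positive for $\xi\ne0$, and tends to $\int g>0$ at infinity. Together with \eqref{low} this proves \eqref{spec}. The case $p=2$ of \eqref{strong} follows from Lemma \ref{l:reduce} and Plancherel's theorem.

Let $p\ne2$ and $\alpha=\alpha_p<1$. Put $h=n\cdot(K+\alpha\check K)/(1-\alpha^2)$, so that
\[
n\cdot K=h-\alpha\check h,\qquad (1-\alpha)(h+\check h)=n\cdot(K+\check K).
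\]
The hypotheses give $0<\int h\le\infty$. For $R$ large, $h_1=\min\{h,R\}$ is integrable with positive integral, and $h_2=h-h_1\ge0$. Let $f=h_1-\alpha\check h_1$ and $c_1=\int f>0$. Then $n\cdot\G_1u=\widehat f(D)u-c_1u+\mathcal Lu$, where
\[
\mathcal Lu(x)=\int h_2(z)\Big[\big(u(x+z)-u(x)\big)-\alpha\big(u(x-z)-u(x)\big)\Big]dz .
\]
If $1<p<\infty$, then \eqref{breg} and a change of variables give
\[
-p\int J_p(u)\mathcal Lu\,dx=\iint h_2(z)\Big[F_p\big(u(x),u(x+z)\big)-\alpha F_p\big(u(x+z),u(x)\big)\Big]dx\,dz\ge0 .
\]
H\"older's inequality yields $c_1\|u\|_p\le\|c_1u-\mathcal Lu\|_p$. If $p=1$ or $\infty$, then $\alpha=0$, so this argument applies to every exponent in $(1,\infty)$ and we pass to the limit. In all cases
\begin{equation}\label{garding}
c_1\|u\|_p\le\|\G_1u\|_p+\|\widehat f(D)u\|_p .
\end{equation}
Since $f\in L^1$, we can choose $T\ge1$ with $\|(1-\eta_T)\widehat f\|_\cB\le c_1/2$. Apply \eqref{garding} to $(1-\eta_{2T})(D)u$ and use $\eta_T(1-\eta_{2T})=0$ to absorb the last term. This gives $\|(1-\eta_{2T})(D)u\|_p\le C\|\G_1u\|_p$. Finally $(\eta_{2T}-\eta_{t_0})\bar\lambda/|\lambda|^2$ is smooth and compactly supported by \eqref{spec}, so $\|(\eta_{2T}-\eta_{t_0})(D)u\|_p\le C\|\G_1u\|_p$. Lemma \ref{l:reduce} completes the proof.
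\end{proof}

The proof is unaffected by rotating the kernel, so the constants are independent of the orientation. The theorem applies, for every $p$, to $K=\omega\theta$ with any nonzero $\omega\ge0$ of finite first moment supported in a half ball.

\subsection{Construction of degenerate kernels}

We next show that $\alpha_p$ is the correct constant. For a finite measure $\mu\ge0$ on a torus, consider the forward and backward jump operators
\[
A_\mu^\pm U(t)=\int\big(U(t\pm s)-U(t)\big)\,d\mu(s).
\]
A function $P\ge0$ is identified with the measure $P\,ds$. For $p\ne2$ these two operators can act on the same function almost like two different real scalars.

\begin{lmm}\label{l:key}
Let $1\le p\le\infty$ and $0<\eps<1$. There are real trigonometric polynomials $P\ge0$ and $U$ on $\T$, with $U$ of zero mean, such that
\begin{equation}\label{key}
\|A_P^+U+U\|_p+\|A_P^-U+\alpha_pU\|_p<\eps\|U\|_p .
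\end{equation}
\end{lmm}

\begin{proof}
We first choose a function $V$ on $\T$, a step $h$, and numbers $\zeta_\pm$ such that
\begin{equation}\label{zeta}
\zeta_+>0,\qquad|\zeta_-/\zeta_+-\alpha_p|<\eps/2 .
\end{equation}
In both cases below we write $Y_\pm(t)=1-V(t\pm h)/V(t)$.

Let $p<\infty$. Take $s_0\ne s_1$ with $\alpha_p\le F_p(s_1,s_0)/F_p(s_0,s_1)<\alpha_p+\eps/2$. For $p=1$ we use $s_0=-\eps/4$ and $s_1=1$. Let $V$ be affine on $(0,2\pi)$, with $V(0+)=s_1$ and $V(2\pi-)=s_0$. With respect to the probability measure $|V|^pdt/\|V\|_p^p$, the functions $Y_\pm$ belong to $L^p$. Let $\zeta_\pm$ be their means. By \eqref{breg}, as $h\downarrow0$,
\[
p\|V\|_p^p\,\zeta_+=\frac h{2\pi}F_p(s_0,s_1)+o(h),\qquad p\|V\|_p^p\,\zeta_-=\frac h{2\pi}F_p(s_1,s_0)+o(h).
\]
The main terms come from the steps that cross the jump of $V$. For the other steps the integrand is uniformly $o(h)$ if $p>1$. If $p=1$ it is $O(h)$ and vanishes outside a set of measure $O(h)$. Thus \eqref{zeta} holds for small $h$.

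For $p=\infty$ take $h=1$ and a continuous $V$ with $V(0)=1$, $0<V<1$ elsewhere, $V(1)=1/2$ and $V(-1)=1-\eps/8$. Then $\zeta_\pm=Y_\pm(0)$ satisfy \eqref{zeta}.

On $\T^L$ put $U(t)=\prod_{j=1}^LV(t_j)$, and let $\mu$ have mass $(L\zeta_+)^{-1}$ at each of the points $he_1,\dots,he_L$. Then
\begin{equation}\label{lln}
A_\mu^\pm U+\frac{\zeta_\pm}{\zeta_+}U=-\frac1{\zeta_+}\Big(\frac1L\sum_{j=1}^LY_\pm(t_j)-\zeta_\pm\Big)U .
\end{equation}
The $L^p$ norm of the right side is $o(\|U\|_p)$ as $L\to\infty$. For $p<\infty$ this is the law of large numbers in $L^p$, because the $t_j$ are independent and identically distributed under $|U|^pdt/\|U\|_p^p$. For $p=\infty$ we have $\|U\|_\infty=1$. Given $\tau>0$, there is $\varrho<1$ with $V\le\varrho$ on the set $\{|Y_\pm-\zeta_\pm|>\tau\}$. If exactly $i$ coordinates lie in this set, the modulus of \eqref{lln} is at most $C(\tau+i\varrho^i/L)$, which proves the assertion. Hence \eqref{key} holds for $U$ and $\mu$ when $L$ is large.

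It remains to pass to polynomials in one variable. By density we may replace $U$ by a real trigonometric polynomial; note that $U$ is continuous if $p=\infty$. Since $A_\mu^+U$ has zero mean, the mean of $U$ has modulus less than $\eps\|U\|_p$. Subtracting it replaces $\eps$ by at most $3\eps/(1-\eps)$, which is harmless because $\eps$ is arbitrary. Next replace $\mu$ by a Fej\'er mean $P\ge0$ of high order.

Finally substitute $t_j=q^jt$ with a large integer $q$. The map $l\mapsto\sum_jl_jq^j$ is eventually injective on any fixed finite subset of $\mathbb Z^L$. So the substitution preserves the Fourier coefficients of $P$, $U$ and $A_P^\pm U$. It also follows that $\int_\T H(qt,\dots,q^Lt)\,dt\to\int_{\T^L}H$ for every continuous $H$. All norms in \eqref{key} therefore converge, including those for $p=\infty$, and the strict inequality persists.
\end{proof}

We now insert $P$ into the weight as a rapid modulation of small first moment.

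\begin{lmm}\label{l:bad}
Let $a$ be a shape, $1\le p\le\infty$, $\Sigma=-\Sigma\subset B_1$ a measurable set, and $X\subset\R^d$ a subspace. Assume the following.
\begin{enumerate}
\item[(i)] $\int aw_0\in X$ for some bounded weight $w_0$.
\item[(ii)] $a+\check a$ takes values in $X$ on $\Sigma$.
\item[(iii)] For every $b\in X$ there are $y_\pm\in\R^d$ with $b+y_++\alpha_py_-=0$ and the following property. For every $\tau>0$, some bounded $g\ge0$ vanishing outside $\Sigma$ satisfies
\[
\int ga=y_+,\qquad\int g\check a=y_-,\qquad\int|z|g\le\tau .
\]
\end{enumerate}
Then $aw$ is $p$-degenerate for some weight $w$.
\end{lmm}

\begin{proof}
Write $\G[w]$ for $\G_1$ with $K=aw$. We claim that if $w$ is a bounded weight with $b=\int aw\in X$ and $\eps>0$, then there are a bounded even $v\ge0$ vanishing outside $\Sigma$ and a real $u\in C_c^\infty(B_\eps)$ with
\begin{equation}\label{step}
\int|z|v\le\eps,\qquad\|\G[w+v]u\|_p<\eps\|u\|_p .
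\end{equation}
Take $y_\pm$ from (iii). By Lemma \ref{l:key} choose $P$ and $U$ such that
\[
Z:=y_+A_P^+U+y_-A_P^-U-bU=y_+(A_P^+U+U)+y_-(A_P^-U+\alpha_pU)
\]
satisfies $\|Z\|_p<\frac\eps2\|U\|_p$. Fix a real nonzero $\varphi\in C_c^\infty(B_\eps)$. For $g$ as in (iii) put
\[
v_T(z)=g(z)P(Tz_1)+g(-z)P(-Tz_1),\qquad U_T(x)=U(Tx_1),\qquad u_T=\varphi U_T .
\]
Then $v_T$ is even and nonnegative, and $\int|z|v_T\le2\tau\|P\|_\infty$. We let $T\to\infty$ with $g$ fixed.

First,
\[
\G[w]u_T(x)+bu_T(x)=\int a(z)w(z)\varphi(x+z)U(Tx_1+Tz_1)\,dz
\]
is supported in a fixed ball and tends to zero uniformly. Indeed $U$ has zero mean, and the Riemann--Lebesgue lemma holds uniformly on compact subsets of $L^1$. Second, with $t=Tx_1$, the same lemma gives
\begin{align*}
\G[v_T]U_T(x)&=\int g(z)P(Tz_1)\Big[a(z)\big(U(t+Tz_1)-U(t)\big)+\check a(z)\big(U(t-Tz_1)-U(t)\big)\Big]dz\\
&=y_+A_P^+U(t)+y_-A_P^-U(t)+o(1),
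\end{align*}
uniformly in $x$. Third,
\[
\|\G[v_T]u_T-\varphi\,\G[v_T]U_T\|_p\le\|a\|_\infty\|U\|_\infty\|\nabla\varphi\|_p\int|z|v_T .
\]
For every continuous $H$ on $\T$ we have $\|\varphi H(Tx_1)\|_p\to\|\varphi\|_p\|H\|_p$. Therefore
\[
\limsup_{T\to\infty}\|\G[w+v_T]u_T\|_p\le\|\varphi\|_p\|Z\|_p+C\tau,\qquad\|u_T\|_p\to\|\varphi\|_p\|U\|_p,
\]
with $C$ independent of $\tau$ and $g$. Taking $\tau$ small and then $T$ large proves \eqref{step}.

By (ii), $\int av=\frac12\int(a+\check a)v\in X$, so the claim can be iterated starting from $w_0$. We obtain $v_j,u_j$ with parameters $\eps_j\le2^{-j}$, chosen so small that $\eps_j\|a\|_\infty\|\nabla u_i\|_p\le2^{-j}\|u_i\|_p$ for $i<j$. Then $w=w_0+\sum_jv_j$ is a weight. Since $\|\G[v_j]u_i\|_p\le\eps_j\|a\|_\infty\|\nabla u_i\|_p$, we get $\|\G[w]u_i\|_p<2^{1-i}\|u_i\|_p$ for every $i$.
\end{proof}

\subsection{Characterization of the coercive neighborhoods}

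For a set $N$ and a unit vector $n$ consider two conditions.
\begin{enumerate}
\item[(H)] $N\setminus(-N)$ has positive measure and is contained in $\{n\cdot z\ge0\}$.
\item[(E)] For some $\rho>0$, $N$ is disjoint from the ball of radius $\rho$ centered at $-\rho n$.
\end{enumerate}
Condition (E) says that $n\cdot z\ge-|z|^2/(2\rho)$ on $N$. The following is our main theorem.

\begin{thrm}\label{t:N}
Let $d\ge1$, $1\le p\le\infty$, and let $N\subset B_1$ be measurable with positive measure. The kernel $\chi_N\theta w$ is $p$-coercive for every weight $w$ if and only if some unit vector $n$ satisfies
\[
\text{\rm(H)}\quad\text{when }p=2,\qquad\qquad\text{\rm(H) and (E)}\quad\text{when }p\ne2 .
\]
In that case \eqref{spec} and \eqref{strong} hold for every weight. Otherwise the kernel is $p$-degenerate for some weight.
\end{thrm}

\begin{proof}
Put $a=\chi_N\theta$, $N_a=N\setminus(-N)$ and $N_s=N\cap(-N)$. Then $a+\check a=(\chi_{N_a}-\chi_{-N_a})\theta$, so (H) implies \eqref{onesided}. For $p=2$ this is all that Theorem \ref{t:suff} requires. Under (E) we have $n\cdot(a+\alpha_p\check a)w\ge-|z|w/\rho$, so that theorem applies for every $p$.

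Suppose that no $n$ satisfies the stated condition. Let $W=\R^d$ if $p=2$, and otherwise let
\[
W=\{n\in\R^d:\ |n\cdot z|\le C|z|^2\text{ on }N_s\text{ for some }C\}.
\]
This is a subspace. No unit vector in $W$ satisfies (H), since for $p\ne2$ it would also satisfy (E). We verify the hypotheses of Lemma \ref{l:bad} with $\Sigma=N_s$ and $X=W^\perp$. Hypothesis (ii) holds because $a+\check a=0$ on $N_s$.

As $w$ ranges over bounded weights, the vectors $\int aw=\int_{N_a}\theta w$ form a convex set. Suppose (i) fails. Then $N_a$ has positive measure, and the projection of this convex set onto $W$ omits the origin. Hence there is a unit vector $n\in W$ with $\int_{N_a}(n\cdot\theta)w\ge0$ for all bounded weights. Take $w=\chi_{E\cup(-E)}+\eps$ with $E\subset N_a$, and let $\eps\to0$. We find $n\cdot z\ge0$ on $N_a$, which is (H), a contradiction.

In (iii) we take $y_\pm=0$ and $g=0$ if $b=0$. If $0\ne b\in X$, then $W\ne\R^d$, so $p\ne2$ and $N_s$ has positive measure. Put $y_\pm=\pm y$ with $y=-b/(1-\alpha_p)$. Since $a=-\check a=\theta$ on $N_s$, we must show that $y$ lies in the convex set
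\[
\Big\{\int_{N_s}g\theta:\ g\ge0\text{ bounded},\ \int_{N_s}|z|g\le\tau\Big\}.
\]
If it does not, there is a unit vector $n$ whose inner product with every element of this set is at most $n\cdot y$. Testing with $g=\tau\chi_E/\int_E|z|$ for $E\subset N_s$, and using $N_s=-N_s$, gives
\[
\tau|n\cdot\theta|\le(n\cdot y)|z|\qquad\text{on }N_s .
\]
Thus $n\in W$, and so $n\cdot y=0$. The same inequality now places $N_s$ in a hyperplane, a contradiction.
\end{proof}

For a sharp cut-off all exponents $p\ne2$ behave alike. Intermediate ranges appear for other shapes. We call a shape \emph{angular} if it depends only on $\theta$.

\begin{thrm}\label{t:ang}
Let $a$ be an angular shape and $1\le p\le\infty$. The kernel $aw$ is $p$-coercive for every weight $w$ if and only if some unit vector $n$ satisfies
\begin{equation}\label{ang}
n\cdot(a+\alpha_p\check a)\ge0,\qquad n\cdot(a+\alpha_p\check a)\not\equiv0 .
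\end{equation}
In that case \eqref{spec} and \eqref{strong} hold for every weight. Otherwise $aw$ is $p$-degenerate for some weight.
\end{thrm}

\begin{proof}
Put $a_p=a+\alpha_p\check a$, so that $a_p+\check a_p=(1+\alpha_p)(a+\check a)$. Thus \eqref{ang} implies both hypotheses of Theorem \ref{t:suff}.

Suppose that no $n$ satisfies \eqref{ang}. The convex cone $X=\{\int_{B_1}ga_p:\ g\ge0\text{ bounded}\}$ is then a subspace. Otherwise some unit vector $n$ in its span would have $n\cdot X\ge0$, and this $n$ would satisfy \eqref{ang}. The function $a_p$ takes its values in $X$, and hence so does $a+\check a$. This gives (i) and (ii) of Lemma \ref{l:bad} with $\Sigma=B_1$ and $w_0=1$. For $b\in X$ write $-b=\int ga_p$, and put $y_+=\int ga$ and $y_-=\int g\check a$. Replacing $g$ by $s^{-d}g(\cdot/s)$, $0<s<1$, preserves $y_\pm$ and multiplies the first moment by $s$. This proves (iii).
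\end{proof}

\subsection{Radial weights}

We return to the class of weights used in \cite{ld}. In this subsection $d\ge2$, $a$ is an angular shape, and $w\ge0$ is radial on $B_1$ with finite nonzero first moment. The weight is allowed to vanish on part of the ball. Let $\sigma$ be surface measure on the unit sphere, let $d\nu=w(r)r^{d-1}dr$ on $(0,1)$, and put
\[
\Phi(\xi)=\int a(\theta)e^{i\xi\cdot\theta}d\sigma,\quad b=\Phi(0),\quad M_a=\int a(\theta)\theta^Td\sigma,\quad\Psi(t)=\int\min\{1,rt\}\,d\nu(r).
\]
Then $M=\Psi(1)M_a$ is invertible and $m=\Psi(1)\|a\|_{L^1(\sigma)}$. Since $d\ge2$, $\Phi$ tends to zero at infinity. Hence
\[
\Lambda_r(\xi)=\frac{\Phi(r\xi)-b}{\min\{1,r\}},\qquad\Lambda_0(\xi)=iM_a\xi,\qquad\Lambda_\infty(\xi)=-b
\]
is continuous on $[0,\infty]\times(\R^d\setminus\{0\})$. We have
\begin{equation}\label{mix}
\lambda(t\xi)=\int\big(\Phi(rt\xi)-b\big)\,d\nu(r)=\Psi(t)\int\Lambda_r(\xi)\,d\mu_t(r),
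\end{equation}
where the probability measure $\mu_t$ is the image of $\min\{1,rt\}\,d\nu/\Psi(t)$ under $r\mapsto rt$. Every probability density on $(0,t)$ arises in this way from some $w$.

For $|e|=1$ let $\Gamma_e\subset\mathbb C^d=\R^{2d}$ be the closed convex cone generated by $\{\Phi(re)-b:r>0\}$. Two numbers that depend only on the shape decide the question:
\[
\kappa_0=\inf_{|e|=1}\operatorname{dist}(b,\Gamma_e),\qquad\kappa=\min_{|e|=1}\operatorname{dist}\big(0,\operatorname{conv}\{\Lambda_r(e):0\le r\le\infty\}\big).
\]

\begin{thrm}\label{t:rad}
Let $d\ge2$ and let $a$ be an angular shape.
\begin{enumerate}
\item[(a)] The kernel $aw$ is $2$-coercive for every radial $w$ if and only if $\kappa_0>0$.
\item[(b)] For all radial $w$ and all $\xi$,
\[
\kappa\,\Psi(|\xi|)\le|\lambda(\xi)|\le2\|a\|_{L^1(\sigma)}\Psi(|\xi|),
\]
and $\kappa$ cannot be increased.
\item[(c)] Normalize $w$ by $\Psi(1)=1$. If $\kappa>0$, then \eqref{coer} and \eqref{strong} hold for all $1\le p\le\infty$, with constants depending only on $d$ and $a$. Conversely, if \eqref{coer} holds for one $p$ with a constant independent of $w$, then $\kappa>0$.
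\item[(d)] If $n\cdot(a+\check a)\ge0$ and $n\cdot(a+\check a)\not\equiv0$ for some $n$, then $\kappa>0$. This includes every cone satisfying {\rm(H)}.
\end{enumerate}
\end{thrm}

Part (c) covers shapes that violate \eqref{ang}, so the proof of Theorem \ref{t:suff} is not available. We use the following smoothing property instead.

\begin{lmm}\label{l:smooth}
There is a function $\omega$, depending only on $a$, with $\omega(R)\to0$ as $R\to\infty$ and the following property. If $\mu$ is a finite signed measure on $(R,\infty)$ and $H=\int\Phi(r\,\cdot)\,d\mu(r)$, then any two components of $H$ satisfy
\[
\|(1-\eta_s)H_iH_j\|_\cB\le\omega(sR)\|\mu\|^2\qquad(s>0).
\]
\end{lmm}

\begin{proof}
By dilation take $s=1$. For $f\in L^1(\sigma\otimes\sigma)$ let
\[
I_f(\xi)=\iint f(\theta,\theta')e^{i\xi\cdot(r\theta+r'\theta')}\,d\sigma\,d\sigma .
\]
It suffices to show that $\|(1-\eta)I_f\|_\cB\to0$ as $\min\{r,r'\}\to\infty$, and to take $f=a_i\otimes a_j$. Since $\|I_f\|_\cB\le\|f\|_1$, we may assume that $f$ is smooth with compact support in $\{\theta\ne\pm\theta'\}$. On that set define
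\[
E'=\frac{e_l\cdot\theta}{1-(\theta\cdot\theta')^2}\big(\theta-(\theta\cdot\theta')\theta'\big),\qquad E=e_l-E' .
\]
Then $E\perp\theta$ and $E'\perp\theta'$. The tangent field $(E/r,E'/r')$ acts on the exponential as multiplication by $i\xi_l$. Integration by parts gives $\|\xi_lI_f\|_\cB\le C_f/\min\{r,r'\}$. Finally $1-\eta(\xi)=-\sum_l\xi_l\int_0^1(\partial_l\eta)(s\xi)\,ds$, and the last integrals belong to $\cB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rad}]
(a) Suppose $\kappa_0>0$. For each $e$ there is a real linear functional $\ell$ with $\ell\le0$ on $\Gamma_e$ and $\ell(b)>0$. The function $r\mapsto\ell(\Phi(re)-b)$ is analytic and nonpositive, and it tends to $-\ell(b)$. So it is negative almost everywhere, and $\lambda(te)\ne0$ for $t>0$. Now fix a finite nonzero measure $0\le\nu'\le\nu$. The contribution of $\nu-\nu'$ to $\lambda(te)$ lies in $\Gamma_e$. That of $\nu'$ tends to $-\|\nu'\|b$ as $t\to\infty$, uniformly in $e$. Hence $\liminf_{|\xi|\to\infty}|\lambda(\xi)|\ge\|\nu'\|\kappa_0$. With \eqref{low} this gives \eqref{spec}.

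Suppose $\kappa_0=0$. Start with $d\nu_0=r^{d-1}dr$ on $(0,1)$ and $T_0=1$. Given a finite $\nu_{j-1}$, choose a unit vector $e^{(j)}$ and $0\le\rho_j\in C_c(0,\infty)$ with
\[
\Big|\int\big(\Phi(re^{(j)})-b\big)\rho_j(r)\,dr-\|\nu_{j-1}\|b\Big|<2^{-j}.
\]
Put $d\nu_j=d\nu_{j-1}+T_j\rho_j(T_jr)\,dr$. Take $T_j\ge T_{j-1}$ so large that the new term is supported in $(0,1)$, that its first moment is at most $2^{-j}/T_{j-1}$, and that $|\int\Phi(rT_je^{(j)})\,d\nu_{j-1}|<2^{-j}$. The limit measure defines a radial weight with $|\lambda(T_je^{(j)})|\le(2+\|a\|_{L^1(\sigma)})2^{-j}$. By Lemma \ref{l:symbol} the kernel is not $2$-coercive.

(b) Both bounds follow from \eqref{mix}. The constant $\kappa$ is optimal because the measures $\mu_t$, as $w$ and $t$ vary, are weakly dense among probability measures on $[0,\infty]$.

(d) We have $n\cdot b>0$, and for $0<r<\infty$
\[
n\cdot\Re\big(b-\Phi(re)\big)=\frac12\int n\cdot(a+\check a)\big(1-\cos(re\cdot\theta)\big)\,d\sigma>0 .
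\]
Also $\Re\Lambda_0=0$. A probability measure $\mu$ with $\int\Lambda_r(e)\,d\mu=0$ would thus be concentrated at $r=0$. This is impossible because $M_ae\ne0$.

(c) Assume first that the constant in \eqref{coer} is independent of $w$. Lemma \ref{l:symbol} gives $|\lambda(te)|\ge c\Psi(1)$ for $t\ge1$, with $c$ independent of $w$. By \eqref{mix} and weak approximation,
\[
\Big|\int\Lambda_r(e)\,d\mu\Big|\ge\frac ct\int\max\{1,r\}\,d\mu
\]
for every probability measure $\mu$ on $[0,t]$. Write $\kappa=|\int\Lambda_r(e)\,d\mu|$ with $\mu$ finitely supported in $[0,\infty]$. If $\mu\{\infty\}=0$, a large $t$ shows that $\kappa>0$. Otherwise move the atom at infinity to $t$ and let $t\to\infty$, which gives $\kappa\ge c\mu\{\infty\}>0$.

Now assume $\kappa>0$; in particular $b\ne0$. For $s\le t$ let
\[
\Delta(s,t)=\inf\big\{\|\beta\|_\cB:\ \beta\in\cB^d,\ \eta_t-\eta_s=\beta\cdot\lambda\big\},
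\]
where the dot product is bilinear. This quantity is subadditive over adjacent intervals. We shall use that if $\|g^2\|_\cB\le1/2$, then $(1-g)^{-1}=(1+g)\sum_{j\ge0}g^{2j}$ has norm at most $2(1+\|g\|_\cB)$.

\emph{Step 1: $\Delta(t,2t)\le C/\Psi(t)$, uniformly in $w$ and $t$.} Suppose that $\Psi(t)\Delta(t,2t)\to\infty$ along a sequence of weights and scales. Let $\mu^j$ be the corresponding measures in \eqref{mix}. We may assume that $\mu^j\to\mu$ weakly on $[0,\infty]$. Put $\lambda^j=\int\Lambda_r\,d\mu^j$ and $\lambda^*=\int\Lambda_r\,d\mu$. By (b), $|\lambda^*(\xi)|=\lim|\lambda^j(\xi)|\ge\kappa$ for $|\xi|\ge1$.

The cut-off $\psi=\eta_4(1-\eta_{1/2})$ equals $1$ on the annulus $1\le|\xi|\le4$, which contains the support of $\eta_2-\eta_1$. The map $r\mapsto\psi\Lambda_r$ is bounded and continuous from $[0,\infty)$ into $\cB^d$, and $\psi\lambda^*$ is the transform of an integrable function. Wiener's lemma \cite[Chapter VIII]{kat} says that if the transform of an integrable function has no zero on a compact set, then its reciprocal agrees there with another such transform. Applying it to $|\psi\lambda^*|^2$, we obtain $\gamma\in\cB^d$ with $\gamma\cdot\lambda^*=1$ on the annulus.

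The functions $g_j=\gamma\cdot\psi(\lambda^*-\lambda^j)$ are bounded in $\cB$. If $R\ge1$ is not an atom of $\mu$, weak convergence gives
\[
\psi(\lambda^*-\lambda^j)=\psi\int_{(R,\infty)}\Phi(r\,\cdot)\,d(\mu-\mu^j)+o(1)\qquad\text{in }\cB^d .
\]
By Lemma \ref{l:smooth}, $\limsup_j\|g_j^2\|_\cB\le C\omega(R/2)$ with $C$ independent of $R$. Thus $\|g_j^2\|_\cB\to0$. For large $j$ the multipliers $\beta_j=(\eta_2-\eta_1)(1-g_j)^{-1}\gamma$ are therefore bounded in $\cB^d$, and $\beta_j\cdot\lambda^j=\eta_2-\eta_1$. After rescaling, this contradicts the choice of the sequence.

\emph{Step 2: there are $0<\tau\le1/4$ and $L=2^q$, $q\ge1$ an integer, such that}
\[
\Delta(Ls,t)\le C/\Psi(s)\qquad\text{whenever }t\ge Ls\text{ and }\Psi(t)\le(1+\tau)\Psi(s).
\]
For $r\le1/(2s)$ we have $\min\{1,rt\}\le2(\min\{1,rt\}-\min\{1,rs\})$. Hence
\[
\int_{r\le1/(2s)}\min\{1,rt\}\,d\nu\le2\tau\Psi(s),\qquad\bar\nu:=\nu\{r>1/(2s)\}\ge\Psi(s)/2 .
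\]
Write $\lambda=\bar\nu(-b+H+E)$. Here $H$ is the $\nu$-average of $\Phi(r\,\cdot)$ over $r>1/(2s)$, and $E$ comes from the remaining radii. Since $\|\eta_{2t}(e^{i\xi\cdot z}-1)\|_\cB\le C\min\{1,t|z|\}$, we have $\|\eta_{2t}E\|_\cB\le C\tau$. By Lemma \ref{l:smooth}, the function
\[
g=\eta_{2t}(1-\eta_{Ls/2})\,b\cdot(H+E)/|b|^2
\]
satisfies $\|g\|_\cB\le C$ and $\|g^2\|_\cB\le C(\tau+\omega(L/4))$. Choose $\tau$ and $L$, depending only on $d$ and $a$, so that the last bound is at most $1/2$. Then
\[
\beta=-(\eta_t-\eta_{Ls})(1-g)^{-1}\frac{b}{\bar\nu|b|^2}
\]
satisfies $\beta\cdot\lambda=\eta_t-\eta_{Ls}$ and has the required norm.

\emph{Step 3: summation.} Put $t_i=2^it_0$. Group the indices $0\le i<I$ according to the integer $j\ge0$ with
\[
(1+\tau)^j\le\Psi(t_i)/\Psi(t_0)<(1+\tau)^{j+1}.
\]
Each nonempty group is an interval $i'\le i\le i''$. Apply Step 1 to its first $q$ indices and to its last index. If any indices remain, apply Step 2 with $s=t_{i'}$ and $t=t_{i''}$. This gives $\Delta(t_{i'},t_{i''+1})\le C(1+\tau)^{-j}/\Psi(t_0)$. Summing over $j$ yields $\Delta(t_0,t_I)\le C/\Psi(t_0)$, uniformly in $I$.

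Under our normalization $m$, $M$ and $\Psi(t_0)=t_0$ depend only on $a$. Hence $\|(\eta_{t_I}-\eta_{t_0})(D)u\|_p\le C\|\G_1u\|_p$. Let $I\to\infty$ and apply Lemma \ref{l:reduce}.
\end{proof}

For radial weights on cones, neither of the two obvious geometric conditions is the exact one. Condition (H) is not necessary. Indeed $\kappa$ is $2$-Lipschitz as a function of $a\in L^1(\sigma)$, and one can destroy (H) by adding $d+1$ arbitrarily thin sectors to a narrow one.

The condition $b\ne0$ is necessary, since $\kappa_0\le|b|$, but it is not sufficient even for $w=1$. To see this, let
\[
\phi_1(s)=\int_0^1r^{d-1}\sin(2\pi rs)\,dr,\qquad\phi_2(s)=\int_0^1r^{d-1}\big(1-\cos(2\pi rs)\big)\,dr .
\]
The function $s\phi_1(s)$ is positive for small $s\neq0$ and negative near $s=\pm1$. So there is an even $f_1(\theta_1)$, with values in a compact subset of $(0,1)$, such that $\int f_1\theta_1\phi_1(\theta_1)\,d\sigma=0$. Since $\phi_2$ is even and not constant, there is a small bounded odd $f_2(\theta_1)$ with $\int f_2\theta_1\phi_2(\theta_1)\,d\sigma=0\ne\int f_2\theta_1\,d\sigma$. The shape $(f_1+f_2)\theta$ has $b\ne0$ and $\lambda(2\pi e_1)=0$. By Lyapunov's convexity theorem, $f_1+f_2$ can be replaced by a characteristic function without changing these two vector integrals.

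\section{Applications of the coercivity criteria}

\subsection{Sectors and modified gradients}

Let $d\ge2$ and let $N=\{z\in B_1:n\cdot z\ge|z|\cos\vartheta\}$ with $0<\vartheta<\pi$. Then $N\setminus(-N)$ is the sector with half angle $\min\{\vartheta,\pi-\vartheta\}$, so (H) always holds. An exterior ball exists exactly when $\vartheta\le\pi/2$. Theorems \ref{t:N} and \ref{t:rad} give the exponents for which coercivity holds for all weights of a class:
\[
\begin{array}{l|c|c}
 &0<\vartheta\le\pi/2&\pi/2<\vartheta<\pi\\ \hline
\text{radial weights}&1\le p\le\infty&1\le p\le\infty\\
\text{even weights}&1\le p\le\infty&p=2\text{ only}
\end{array}
\]

One may also damp the backward half of the ball by a factor $0\le\epsilon<1$. The shape is then $a=(\chi_{\{n\cdot z>0\}}+\epsilon\chi_{\{n\cdot z<0\}})\theta$. On the two halves, $a+\alpha_p\check a$ equals $(1-\alpha_p\epsilon)\theta$ and $(\epsilon-\alpha_p)\theta$. By Theorem \ref{t:ang}, $p$-coercivity holds for all weights if and only if $\epsilon\le\alpha_p$.

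For the modified gradient of \cite{ld}, $a=\theta+k$ with $k\ne0$, and $a+\alpha_p\check a=(1-\alpha_p)\theta+(1+\alpha_p)k$. It is $p$-coercive for all weights if and only if
\[
|k|\ge\frac{1-\alpha_p}{1+\alpha_p}.
\]
The threshold is $0$ for $p=2$, $1/\sqrt3$ for $p=4$, and $1$ for $p=1,\infty$. For radial weights there is no threshold, by Theorem \ref{t:rad}.

\subsection{Convex neighborhoods}

The failure of coercivity for $p\ne2$ occurs within the radial class as well.

\begin{prpstn}\label{p:convex}
Let $d\ge1$ and $p\ne2$. If $N\subset B_1$ contains a ball about the origin, then $\chi_N\theta w$ is $p$-degenerate for some radial weight $w$. Consequently a convex $N$ of positive measure gives $p$-coercivity for all radial weights if and only if the origin is not an interior point of $N$.
\end{prpstn}

\begin{proof}
A convex set without the origin in its interior lies in a half space through the origin, so it satisfies (H) and (E). It remains to prove the first assertion. It suffices to obtain \eqref{step}, for every bounded weight $w$, with a radial $v$ supported in the given ball. The iteration in Lemma \ref{l:bad}, started from $w_0=1$, then applies.

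Rotate so that $b=\int_N\theta w$ is a multiple of $e_1$. Put $y_+=-y_-=-b/(1-\alpha_p)$, and choose $P$ and $U$ as in that lemma. The operator $y_+(A_P^+-A_P^-)$ multiplies $e^{ilt}$ by $ic_le_1$, where $c_l$ is real and odd in $l$. Let $L$ be the degree of $U$. The standard Bessel asymptotics give
\[
j(r):=\int\theta_1\sin(r\theta_1)\,d\sigma=C_d\,r^{(1-d)/2}\Big(\cos\big(r-\tfrac{(d+1)\pi}4\big)+o(1)\Big)\qquad(r\to\infty),
\]
with $C_d>0$. The vectors $\big(\int j(lr)\rho(r)\,dr\big)_{l=1}^L$, for $0\le\rho\in C_c(0,\infty)$, form a convex cone. This cone is all of $\R^L$. Otherwise $\sum_l\gamma_lj(lr)\ge0$ for some $\gamma\ne0$ and all $r>0$. Letting $r\to\infty$ along progressions of step $2\pi$ would then produce a nonzero nonnegative trigonometric polynomial of zero mean.

Choose $\rho$ with $\int j(lr)\rho(r)\,dr=c_l$ for $1\le l\le L$, and put $v_T(z)=T\rho(T|z|)|z|^{1-d}$. For large $T$ this is supported in the given ball, and $\G[v_T]U_T(x)=(y_+A_P^+U+y_-A_P^-U)(Tx_1)$ exactly. Also $\int|z|v_T=O(1/T)$. The rest of the proof of \eqref{step} is unchanged.
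\end{proof}

For example, a ball of radius $r$ centered at $sn$, with $0<s<r$ and $r+s\le1$, satisfies (H). An arbitrarily small displacement of the center therefore gives $L^2$ coercivity for every weight. Yet for each $p\ne2$ some radial weight violates the $L^p$ Poincar\'e inequality on every open set. By Theorem \ref{t:suff} such a weight cannot be integrable.

\subsection{Poincar\'e inequalities on bounded domains}

The same conditions govern the Dirichlet problem studied in \cite{ht,hmt}.

\begin{prpstn}
Let $\Omega\subset\R^d$ be a nonempty open set contained in a slab of width $\ell$. If $K$ satisfies \eqref{strong}, then
\[
\|u\|_{L^p(\Omega)}\le C(\ell+\delta)\|\G_\delta u\|_{L^p(\R^d)}\qquad\text{for all }u\in C_c^\infty(\Omega),\ \delta>0,
\]
with $C$ independent of $\Omega$ and $\delta$. If the condition of Theorem \ref{t:N} or \ref{t:ang} fails, there is a weight for which no such inequality holds for any fixed $\delta$.
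\end{prpstn}

\begin{proof}
Let $h$ be normal to the slab with $|h|=\ell$. Then $u$ and $u(\cdot+h)$ have disjoint supports, so
\[
\|u\|_p\le\|u(\cdot+h)-u\|_p\le\ell\|\nabla S_\delta u\|_p+2\|u-S_\delta u\|_p .
\]
The second assertion follows from $p$-degeneracy.
\end{proof}

\subsection{Nonlocal Stokes equation}

Let $\widetilde\G_\delta=M^{-1}\G_\delta$, and let $\mathcal D_\delta$ be the negative of its adjoint. As in \cite{ld}, consider
\begin{equation}\label{stokes}
-\mathcal D_\delta\widetilde\G_\delta u_\delta+\widetilde\G_\delta\Pi_\delta=f,\qquad\mathcal D_\delta u_\delta=0\qquad\text{on }\T^d,
\end{equation}
where the velocity $u_\delta$, the pressure $\Pi_\delta$ and $f\in L^2$ have zero mean.

\begin{prpstn}
Suppose that $K$ is $2$-coercive. Then \eqref{stokes} has a unique $L^2$ solution for $0<\delta\le1$. If $(u,\Pi)$ solves the classical Stokes system, then
\[
\|u_\delta-u\|_2+\|\Pi_\delta-\Pi\|_2\le C\delta\|f\|_2 .
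\]
\end{prpstn}

\begin{proof}
For $\xi\in\mathbb Z^d\setminus\{0\}$ let $\tilde\lambda=M^{-1}\lambda_\delta(\xi)$, $q_\delta=\tilde\lambda/|\tilde\lambda|^2$ and $q_0=i\xi/|\xi|^2$. The Fourier coefficients of the solution are
\[
\widehat u_\delta=\big(|q_\delta|^2I-q_\delta\bar q_\delta^{\,T}\big)\widehat f,\qquad\widehat\Pi_\delta=\bar q_\delta^{\,T}\widehat f,
\]
and the same formulas with $q_0$ give $(u,\Pi)$. By \eqref{spec}, $|\tilde\lambda|\ge c\delta^{-1}\min\{1,\delta|\xi|\}$, so $q_\delta$ is uniformly bounded. The bounds on $Q$ give $|\tilde\lambda-i\xi|\le C|\xi|\min\{1,\delta|\xi|\}$. Hence
\[
|q_\delta-q_0|=\frac{|\tilde\lambda-i\xi|}{|\tilde\lambda||\xi|}\le C\delta,
\]
and Parseval's identity finishes the proof.
\end{proof}

\section{Conclusion}

We have characterized the interaction neighborhoods, and the angular shapes, for which a nonlocal gradient is coercive in $L^p$ regardless of the even weight. In $L^2$ it is necessary and sufficient that some bonds have no opposite partner and that all such bonds point into one half space. For other exponents the second order geometry of the neighborhood at the origin also matters. For radial weights on cones in dimension $d\ge2$, we have exact criteria for $L^2$ coercivity and for $L^p$ coercivity that is uniform in the weight.

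Within the radial class we do not have a complete criterion for general neighborhoods that are not cones. For cones with $\kappa=0<\kappa_0$ and $p\ne2$, we have not decided whether coercivity holds with constants that depend on the weight. Neighborhoods that vary from point to point, as they do near a free boundary, also lie outside the present analysis.

\end{document}
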